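\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\h}{{\rm h}}
\newcommand{\eqdefa}{\overset{\rm def}{=}}
\newcommand{\andf}{\quad\hbox{and}\quad}
\DeclareMathOperator{\dive}{div}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{col}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Slowly varying flows with large discontinuous density]{Inhomogeneous incompressible viscous flows with slowly varying data and large discontinuous density}
\author{Claude}
\date{Autonomous unpublished manuscript}

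\begin{abstract}
We prove that the 3-D inhomogeneous incompressible Navier-Stokes system in~$\R^3$ is globally well-posed for data which vary slowly enough in one direction, whatever the sizes of the velocity profile and of the density profile. The density is bounded away from vacuum and may have jumps. This removes the smallness, smoothness and vanishing moment hypotheses from a theorem of Chemin and Zhang. The result follows from a criterion in which the slow direction may change from point to point, and which also covers data carried by a tube around a long closed curve. The key point is that a density fluctuation concentrated near a curve has little effect on the pressure at large scales, however large its amplitude.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with large global solutions of the inhomogeneous incompressible Navier-Stokes system
\[
{\rm (INSdD)}\qquad
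\left\{\begin{array}{c}
\partial_t\rho+u\cdot\nabla\rho=0,\\
\rho(\partial_tu+u\cdot\nabla u)-\Delta u+\nabla\Pi=0,\\
\dive u=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{array}\right.
\]
set in~$\R^d$, mainly for~$d=3$. The unknowns are the density~$\rho>0$, the velocity~$u$ and the pressure~$\Pi$. The system describes, for example, two incompressible fluids of different densities in contact, in which case~$\rho$ is neither continuous nor close to a constant. We write
\[
\varrho\eqdefa\rho-1\andf \dot u\eqdefa\partial_tu+u\cdot\nabla u.
\]

Three properties of the system will be used constantly. The density is carried by a volume preserving flow, so its upper and lower bounds are conserved. The kinetic energy satisfies
\begin{equation}\label{energy}
\|\sqrt\rho\,u(t)\|_{L^2}^2+2\int_0^t\|\nabla u(s)\|_{L^2}^2\,ds=\|\sqrt{\rho_0}\,u_0\|_{L^2}^2 .
\end{equation}
Finally, the set of solutions is invariant under
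\begin{equation}\label{scaling}
(\rho,u,\Pi)(t,x)\longmapsto(\rho,\lambda u,\lambda^2\Pi)(\lambda^2t,\lambda x).
\end{equation}

Global weak solutions of finite energy are constructed in~\cite{Simon,Lions}. The theory of unique solutions goes back to Lady\v zenskaja and Solonnikov~\cite{LS}. For densities which are merely bounded above and below, Paicu, Zhang and Zhang~\cite{PZZ} proved global well-posedness for large data in~$\R^2$, and in~$\R^3$ when~$\|u_0\|_{L^2}\|\nabla u_0\|_{L^2}$ is small. The last condition was relaxed to smallness in~$\dot B^{1/2}_{2,1}$ by Zhang~\cite{Z} and Danchin and Wang~\cite{DW}, and then to smallness in~$\dot H^{1/2}$ by Hao, Shao, Wei and Zhang~\cite{HSWZ}. Recently Hu, Nguyen, Shao, Wei, Zhang and Zhang~\cite{HN} obtained global existence for~$\rho_0$ in~$C^2$ and~$u_0$ in~$L^2$ when~$\|\rho_0-1\|_{L^\infty}+\|u_0\|_{BMO^{-1}}$ is small.

In dimension three, all these results require a small velocity. Large velocities can be reached by means of functions which vary slowly in one direction,
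\[
[f]_\e(x_\h,x_3)\eqdefa f(x_\h,\e x_3),\qquad x_\h=(x_1,x_2).
\]
Our starting point is the following theorem of Chemin and Zhang.

\begin{thm}[\cite{CZ}]\label{thmCZ}
Let~$\varsigma_0$ and~$v_0^\h=(v_0^1,v_0^2)$ belong to~$\mathcal S(\R^3)$, with~$\dive_\h v_0^\h=0$ and
\begin{equation}\label{moments}
\int_{\R^2}(\varsigma_0v_0^\h)(x_\h,z)\,dx_\h=\int_{\R^2}x_j(\varsigma_0v_0^\h)(x_\h,z)\,dx_\h=0\qquad(z\in\R,\ j=1,2).
\end{equation}
If both~$\eta$ and~$\e$ are small enough, {\rm(INS3D)} has a unique global smooth solution with data~$\bigl(1+\eta[\varsigma_0]_\e,([v_0^\h]_\e,0)\bigr)$.
\end{thm}

The two dimensional system needs neither a small~$\eta$, nor~\eqref{moments}, nor a continuous density. We shall show that the slowly varying problem does not need them either. We work in the following classes.

\begin{defi}\label{defsol}
A global solution of {\rm(INSdD)} in the sense of distributions is called \emph{strong} if~$\rho$ lies between two positive constants and, for every finite~$T$,
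\[
u\in C([0,T];H^1)\cap L^2_T(H^2),\qquad \partial_tu,\ \nabla\Pi,\ \sqrt t\,\nabla\dot u\in L^2_T(L^2),\qquad\nabla u\in L^1_T(L^\infty).
\]
Data with~$\inf\rho_0>0$ are called \emph{smooth} if~$(\varrho_0,u_0)$ belongs to~$H^\infty=\bigcap_kH^k$. A solution is called \emph{smooth} if~$(\varrho,u,\nabla\Pi)$ is~$C^\infty$ in time with values in~$H^\infty$.
\end{defi}

Our main result is the following.

\begin{thm}\label{thmslow}
Let~$\varsigma_0\in L^\infty(\R^3)$ satisfy~$\inf(1+\varsigma_0)>0$, and assume that~$z\mapsto\varsigma_0(\cdot,z)$ is bounded and uniformly continuous from~$\R$ to~$L^2(\R^2)$. Let~$v_0^\h$ and~$w_0=(w_0^\h,w_0^3)$ belong to~$H^1(\R^3)$, with
\[
\nabla_\h v_0^\h,\ \nabla_\h w_0\in L^\infty(\R_z;L^2(\R^2))\andf\dive_\h v_0^\h=\dive w_0=0 .
\]
Then there is~$\e_0>0$ such that, for~$\e$ in~$]0,\e_0]$, {\rm(INS3D)} has a unique global strong solution with data
\begin{equation}\label{data}
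\rho_{0,\e}\eqdefa1+[\varsigma_0]_\e\andf u_{0,\e}\eqdefa\bigl([v_0^\h+\e w_0^\h]_\e,[w_0^3]_\e\bigr).
\end{equation}
This solution is smooth if~$\varsigma_0$, $v_0^\h$ and~$w_0$ belong to~$H^\infty$.
\end{thm}

Theorem~\ref{thmslow} is a consequence of a criterion in which no direction is distinguished. For~$\ell>0$, we introduce the truncated Morrey norms
\[
\|f\|_{\cM_\ell}\eqdefa\sup_{y\in\R^3,\ R\ge\ell}R^{-\frac12}\|f\|_{L^2(B(y,R))},\qquad
\cN_\ell(f)\eqdefa\|f\|_{\cM_\ell}+\ell\|\nabla f\|_{\cM_\ell},
\]
and we set~$\cM\eqdefa\cM_1$. The square of~$\|f\|_\cM$ is an energy per unit length.

\begin{thm}\label{thmgen}
Let~$0<m\le1\le M$. There is~$c_0=c_0(m,M)>0$, and for each~$A\ge1$ there are positive constants~$\delta$ and~$K_1$ depending only on~$(m,M,A)$, with the following property. Assume that~$m\le\rho_0\le M$, that~$u_0\in H^1(\R^3)$ is divergence free, and that
\begin{gather}
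\|\varrho_0\|_\cM+\|u_0\|_\cM+\|\nabla u_0\|_\cM\le A,\tag{H1}\label{H1}\\
\|e^{A\Delta}u_0\|_\cM\le c_0,\tag{H2}\label{H2}\\
\forall y\in\R^3,\ \exists\nu\in\mathbb S^2,\qquad\|\partial_\nu(\rho_0,u_0)\|_{H^{-2}(B(y,1/\delta))}\le\delta.\tag{H3}\label{H3}
\end{gather}
Then {\rm(INS3D)} has a unique global strong solution. It is smooth if the data are smooth, and it satisfies
\begin{equation}\label{unif}
\forall t\ge0,\qquad\cN_{\sqrt{1+t}}\,(u(t))\le K_1 .
\end{equation}
\end{thm}

Here is an application in which the slow direction turns.

\begin{col}\label{coltube}
Let~$\gamma:\R/\lambda\Z\to\R^3$ be a smooth embedding with~$|\gamma'|=1$, and let~$\Gamma_\e$ be the image of~$\gamma_\e(s)\eqdefa\e^{-1}\gamma(\e s)$. Let~$U\in C_c^\infty(\R^3\times\R/\lambda\Z;\R^3)$ be divergence free in its first variable, and let~$\rho_\star>0$. For~$\e$ small enough, the data
\[
\rho_{0,\e}=1+(\rho_\star-1){\bf 1}_{\{{\rm dist}(\cdot,\Gamma_\e)<1\}},\qquad
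u_{0,\e}(x)=\int_0^{\lambda/\e}U(x-\gamma_\e(s),\e s)\,ds
\]
generate a unique global strong solution of {\rm(INS3D)}.
\end{col}

Some comments on these statements are in order. For constant density, velocities of the form~\eqref{data} were introduced by Chemin and Gallagher~\cite{CG}. They observed that such fields can be arbitrarily large in~$\dot B^{-1}_{\infty,\infty}$, uniformly in~$\e$, so that none of the small data results above applies. For variable density, Chemin, Paicu and Zhang~\cite{CPZ} treated fluctuations of size~$\e^\sigma$ with~$\sigma>1/4$, before Theorem~\ref{thmCZ}. The papers~\cite{PZ,ZZ} also take the fluctuation to be a positive power of~$\e$. The second one allows a vertical velocity which grows like a negative power of~$\e$, a regime that we do not cover. Mucha, Xue and Zheng~\cite{MXZ} perturb two dimensional flows with a density uniformly close to a constant. To our knowledge, Theorem~\ref{thmslow} is the first result on large slowly varying data in which the density fluctuation has arbitrary size, even for smooth profiles.

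Theorem~\ref{thmslow} covers density patches. One may take~$\varsigma_0=(\rho_\star-1){\bf 1}_\Omega$, where~$\rho_\star$ is any positive number and~$\Omega$ is any bounded open set whose boundary meets each horizontal plane in a set of zero area. The continuity in~$z$ excludes jumps across a horizontal plane, which are not flattened by the dilation of~$x_3$. For Schwartz profiles, $\e_0$ depends only on~$\inf(1+\varsigma_0)$ and on norms of the profiles (Remark~\ref{rmknorms}), so Theorem~\ref{thmCZ} is recovered in full.

For constant density, global regularity criteria for almost two dimensional data were given by Liu and Zhang~\cite{LZ} and by Miller~\cite{Miller}. They involve one fixed direction and norms over the whole space. Hypothesis~\eqref{H3} is local, and~$\delta$ does not depend on the total energy. Hypothesis~\eqref{H2} concerns only frequencies below~$A^{-1/2}$ and serves to fix the length scale. Without it, the statement would apply after the rescaling~\eqref{scaling} to every Schwartz velocity with~$\rho_0=1$. In our two applications it holds as soon as~$A$ is large. We do not treat vacuum, and~$\delta$ is obtained by compactness, so it is not explicit.

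\smallskip
We end the introduction with some notation. The numbers~$m$ and~$M$ are fixed, all densities take values in~$[m,M]$, and~$C$ denotes constants which depend only on~$m$ and~$M$. We write~$L^p_T(X)=L^p([0,T];X)$, $u_t=\partial_tu$ and~$\partial_\nu=\nu\cdot\nabla$. The space~$H^{-2}(B)$ is the dual of~$H^2_0(B)$. Finally~$\QQ=\nabla\Delta^{-1}\dive$ and~$\PP={\rm Id}-\QQ$.

\section{Structure and ideas of the proof}\label{structure}

In~\cite{CZ}, the solution is compared for all times with a family of 2-D solutions indexed by~$z$. This requires derivatives in~$z$, decay rates which rely on~\eqref{moments}, and an inversion of the pressure operator which relies on the smallness of~$\eta$. Here the comparison is made only on bounded sets and on a bounded time interval, with one exact 2-D solution at a time. At the end of this interval the solution is small in a Morrey norm, and a small data argument takes over.

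We first record the classical facts that we need. In dimension two the velocity is allowed to have three components, with~$\nabla=(\nabla_\h,0)$. Thus a solution of (INS2D) is a solution of (INS3D) independent of~$x_3$, whose norms are taken on~$\R^2$.

\begin{prop}\label{classical}
Let~$d$ be~$2$ or~$3$.

{\rm(i)} Smooth data generate a unique maximal smooth solution on an interval~$[0,T^\star[$. If~$T^\star$ is finite, then~$\|u(t)\|_{H^1}$ is unbounded on~$[0,T^\star[$.

{\rm(ii)} Let~$(\rho^j,u^j)$ be global smooth solutions whose data converge in~$L^2_{\rm loc}$, and assume that~$(u^j)$ is bounded in~$L^\infty_T(H^1)$ for each~$T$. Then there is a strong solution~$(\rho,u)$ with the limiting data such that, along a subsequence, $u^j(t)\rightharpoonup u(t)$ in~$H^1$ for all~$t$.

{\rm(iii)} If~$\sigma_0-1\in L^2(\R^2)$ and~$v_0\in H^1(\R^2)$ is divergence free, then {\rm(INS2D)} has a strong solution~$(\sigma,v)$ with these data. The norm~$\|\sigma(t)-1\|_{L^2}$ is constant and, for~$0\le s\le t$,
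\begin{gather}
\|v(t)\|_{H^1}^2\le C\|v_0\|_{H^1}^2\exp\bigl(C\|v_0\|_{L^2}^4\bigr),\label{2Da}\\
\|v(t)\|_{L^2}^2+\int_s^t\|\nabla v\|_{L^2}^2\,dt'+(t-s)\|\nabla v(t)\|_{L^2}^2\le C\|v(s)\|_{L^2}^2\exp\bigl(C\|v(s)\|_{L^2}^4\bigr).\label{2Db}
\end{gather}
\end{prop}

The proof is recalled in the Appendix. We call \emph{2D flow} a solution given by~(iii), viewed as a function on~$\R^3$, or its image under a rotation. If~$f$ does not depend on~$x_3$, then for every~$\ell$
\begin{equation}\label{planar}
\|f\|_{\cM_\ell}=\lim_{R\to\infty}R^{-\frac12}\|f\|_{L^2(B(0,R))}=\sqrt2\,\|f\|_{L^2(\R^2)} .
\end{equation}
Morrey norms will be estimated through weighted energies.

\begin{defi}
For~$y$ in~$\R^3$ and positive~$L$ and~$\ell$, we set
\begin{gather*}
\om(x)=\om_{y,L}(x)\eqdefa\Bigl(1+\frac{|x-y|^2}{L^2}\Bigr)^{-1},\qquad\|f\|_\om^2\eqdefa\int_{\R^3}|f|^2\om\,dx,\\
\|f\|_{p,\ell}\eqdefa\sup_{x\in\R^3}\ell^{-\frac3p}\|f\|_{L^p(B(x,\ell))},\qquad
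\theta_L(\rho)\eqdefa\bigl(L^{-1}\|\rho-1\|_{\cM_L}\bigr)^{\frac23}.
\end{gather*}
\end{defi}

We have~$|\nabla\om|\le\om/L$. Summation over dyadic shells gives, for~$R\ge L$,
\begin{equation}\label{equiv}
\frac12\|f\|^2_{L^2(B(y,L))}\le\|f\|_\om^2\le5L\|f\|_{\cM_L}^2\andf
\int_{|x-y|\ge R}|f|^2\om\,dx\le\frac{4L^2}R\|f\|^2_{\cM_L}.
\end{equation}
Hence~$\|f\|_{\cM_\ell}$ is equivalent to the supremum of~$L^{-1/2}\|f\|_{\om_{y,L}}$ over~$y\in\R^3$ and~$L\ge\ell$. We use this without further mention. For~$\ell\le L$ we also have
\begin{equation}\label{elem}
\begin{gathered}
\|f\|_{\cM_L}\le\|f\|_{\cM_\ell}\le(L/\ell)^{\frac12}\|f\|_{\cM_L},\qquad\|f\|_\cM\le\|f\|_{L^2},\\
\|\phi*f\|_\cM\le\|\phi\|_{L^1}\|f\|_\cM,\qquad\ell\|f\|_{4,\ell}\le C\cN_\ell(f),\qquad\|\varrho\|_{3,L}\le C\theta_L(\rho).
\end{gathered}
\end{equation}
The last two bounds come from the Sobolev inequality on balls and from~$|\varrho|^3\le C\varrho^2$.

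For constant density, energy estimates with such weights were used by Fern\'andez-Dalgo and Lemari\'e-Rieusset~\cite{FL}; for local energy methods in Morrey spaces, see~\cite{LR,BT}. The new difficulty is that the pressure contains the linear nonlocal term~$\Delta^{-1}\dive(\varrho\,u_t)$. We shall see that its contribution to the energy flux at scale~$L$ carries the factor~$\theta_L(\rho)$. Under~\eqref{H1} this factor is initially at most~$(A/L)^{2/3}$, so it is small at large scales even though~$\|\varrho\|_{L^\infty}$ is not. The precise statement, proved in Section~\ref{secweight}, is the following.

\begin{prop}\label{propenergy}
There is~$\theta_0=\theta_0(m,M)$ in~$]0,1]$ with the following property. Let~$(\rho,u)$ be a smooth solution of {\rm(INS3D)}, let~$0<\ell\le L$ and~$\om=\om_{y,L}$, and set~$k=\ell\|u(t)\|_{4,\ell}$ and~$\theta=\theta_L(\rho(t))$. Then
\begin{gather}
\|\varrho(t)\|_{\cM_L}\le C\|\varrho_0\|_{\cM_L}+\frac CL\int_0^t\|u(s)\|_{\cM_L}\,ds,\label{Erho}\\
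\frac d{dt}\|\sqrt\rho\,u\|_\om^2+\|\nabla u\|_\om^2\le\frac{C(1+k^2)}{L\ell}\|u\|_\om^2+C\theta\|\dot u\|_\om\|u\|_\om,\label{E0}
\end{gather}
and, at any time at which~$\theta\le\theta_0$,
\begin{equation}\label{E1}
\frac d{dt}\|\nabla u\|_\om^2+m\|\dot u\|_\om^2\le\frac{C(1+k^8)}{\ell^2}\|\nabla u\|_\om^2 .
\end{equation}
Inequality~\eqref{E1} also holds for~$\om\equiv1$, with no condition on~$\theta$.
\end{prop}

By~\eqref{energy} and the last assertion with~$\ell=1$,
\begin{equation}\label{H1bound}
\sup_{s\le t}\|u(s)\|_{4,1}\le K\quad\Longrightarrow\quad\|u(t)\|_{H^1}\le C\|u_0\|_{H^1}e^{C(1+K^8)t}.
\end{equation}
So, by Proposition~\ref{classical}(i), a smooth solution continues as long as~$\|u\|_{4,1}$ stays bounded. In Section~\ref{secsmall} we deduce a scaling invariant small data result.

\begin{prop}\label{propsmall}
There is~$\alpha=\alpha(m,M)>0$ with the following property. If a maximal smooth solution of {\rm(INS3D)} satisfies, for some time~$t_0$ and some~$\ell>0$,
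\begin{equation}\label{small}
\ell^{-1}\|\varrho(t_0)\|_{\cM_\ell}+\cN_\ell(u(t_0))\le\alpha,
\end{equation}
then it is global, and~$\cN_{\sqrt{\ell^2+t-t_0}}\,(u(t))\le1$ for all~$t\ge t_0$.
\end{prop}

It remains to show that the solution lives until~\eqref{small} holds. We say that a sequence~$(\rho^n,u^n)$ of maximal smooth solutions of (INS3D) is \emph{$A$-admissible} if its data satisfy~\eqref{H1}, and satisfy~\eqref{H3} with constants~$\delta_n$ tending to~$0$. The next proposition is proved in Section~\ref{secconv}.

\begin{prop}\label{propconv}
Given~$A\ge1$ and~$T\ge1$, there is~$\Lambda=\Lambda(m,M,A,T)\ge1$ such that any~$A$-admissible sequence has the following properties.

{\rm(i)} For~$n$ large, $(\rho^n,u^n)$ is defined on~$[0,T]$ and~$\cN_1(u^n)\le\Lambda$ on this interval. Moreover, for~$\om=\om_{y,L}$ with~$y\in\R^3$ and~$L\ge\Lambda$, and for~$0\le s\le t\le T$,
\begin{equation}\label{mono}
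\|\sqrt{\rho^n}u^n(t)\|_\om^2+\int_s^t\|\nabla u^n\|_\om^2\,dt'\le\|\sqrt{\rho^n}u^n(s)\|_\om^2+\Lambda L^{\frac13}.
\end{equation}

{\rm(ii)} For any points~$y_n$, any subsequence of~$u^n(\cdot,\cdot+y_n)$ has a further subsequence which converges in~$C([0,T];L^4(B))\cap L^2_T(H^1(B))$ for every ball~$B$. The limit is the velocity~$v$ of a 2D flow with~$\|v(0)\|_{H^1(\R^2)}\le A$.
\end{prop}

The weighted energy is of size~$L$, so~\eqref{mono} says that it is almost decreasing at large scales. In Section~\ref{secdecay} we combine this with~\eqref{H2} to prove that it becomes small.

\begin{prop}\label{propdecay}
There is~$c_0=c_0(m,M)>0$, and for each~$A\ge1$ there are~$T$ and~$\ell$ depending only on~$(m,M,A)$, with~$1\le\ell^2\le T$, such that the following holds. If the data of an~$A$-admissible sequence satisfy~\eqref{H2}, then for~$n$ large~$(\rho^n,u^n)$ satisfies~\eqref{small} with~$t_0=T$.
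\end{prop}

The results of the introduction are derived from these propositions in Section~\ref{secconcl}.

\section{Energy estimates in terms of weighted norms}\label{secweight}

We begin with two properties of the weights.

\begin{lem}\label{lemweight}
Let~$\mu$ be one of the weights~$\om_{y,L}$, $1/\om_{y,L}$ or~$1$. The Riesz transforms and the Hardy-Littlewood maximal operator are bounded on~$L^2(\mu)$, uniformly in~$y$ and~$L$. Moreover, for~$p\in\{3,4\}$ and~$\ell\le L$,
\begin{equation}\label{product}
\|fg\|_\mu\le C\|f\|_{p,\ell}\,\|g\|_\mu^{1-\frac3p}\bigl(\|g\|_\mu+\ell\|\nabla g\|_\mu\bigr)^{\frac3p}.
\end{equation}
\end{lem}

\begin{proof}
These operators are bounded on~$L^2(\mu)$ whenever the product of the averages of~$\mu$ and of~$1/\mu$ over a ball is bounded independently of the ball. This is the~$A_2$ condition, see~\cite[Chapter~V]{Stein}. By translation and dilation it is enough to check it for~$\om_{0,1}$. On a ball~$B(x,R)$ with~$2R\le1+|x|$, this weight is comparable to a constant. Any other ball has~$R\ge1/2$ and lies in~$B(0,3R)$, so the two averages are at most~$CR^{-2}$ and~$CR^2$.

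To prove~\eqref{product}, tile~$\R^3$ by cubes~$Q$ of side~$\ell$. On each of them~$\sup_Q\mu\le C\inf_Q\mu$, and the H\"older and Gagliardo-Nirenberg inequalities give
\[
\|fg\|_{L^2(Q)}\le C\ell^{-\frac3p}\|f\|_{L^p(Q)}\|g\|_{L^2(Q)}^{1-\frac3p}\bigl(\|g\|_{L^2(Q)}+\ell\|\nabla g\|_{L^2(Q)}\bigr)^{\frac3p}.
\]
We square, multiply by~$\inf_Q\mu$, and sum over~$Q$ by H\"older's inequality.
\end{proof}

The estimate on which the whole paper rests is the following one.

\begin{lem}\label{lempressure}
Let~$(\rho,u,\nabla\Pi)$ be a smooth solution of {\rm(INS3D)} or a 2D flow, and let~$\om=\om_{y,L}$. At almost every time (every time in the smooth case), each divergence free~$g$ in~$L^2(\om)$ satisfies
\[
\Bigl|\int\nabla\Pi\cdot g\,\om\,dx\Bigr|\le C\Bigl(\theta_L(\rho)\|\dot u\|_\om+\min\bigl\{\|u\cdot\nabla u\|_\om,\ L^{-1}\|u\otimes u\|_\om\bigr\}\Bigr)\|g\|_\om .
\]
\end{lem}

\begin{proof}
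The momentum equation reads
\[
\nabla\Pi+f=\Delta u-u_t\quad\hbox{with}\quad f\eqdefa\varrho\dot u+u\cdot\nabla u .
\]
All these terms, as well as~$u\otimes u$, belong to~$L^2(\om)$; for a 2D flow this follows from~\eqref{planar} and~\eqref{equiv}. The field~$H=\nabla\Pi+\QQ f$ is in~$L^2(\om)$, and its curl and divergence vanish. It is therefore harmonic. For fixed~$x$ and large~$R$, the mean value property gives~$|H(x)|^2\le CR^{-3}(R/L)^2\|H\|_\om^2$, so~$H=0$. Consequently
\[
\int\nabla\Pi\cdot g\,\om\,dx=-\int f\cdot b\,dx\quad\hbox{with}\quad b\eqdefa\QQ(\om g).
\]
Since~$\dive g=0$, we have~$\nabla b=\nabla^2\Delta^{-1}(g\cdot\nabla\om)$. Lemma~\ref{lemweight} then yields
\[
\|b\|_{1/\om}+L\|\nabla b\|_{1/\om}\le C\|g\|_\om .
\]
By~\eqref{product} with~$p=3$ and~$\ell=L$, and by~\eqref{elem},
\[
\Bigl|\int\varrho\dot u\cdot b\,dx\Bigr|\le\|\dot u\|_\om\|\varrho b\|_{1/\om}\le C\theta_L(\rho)\|\dot u\|_\om\|g\|_\om .
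\]
Finally~$\int(u\cdot\nabla u)\cdot b\,dx=-\int(u\otimes u):\nabla b\,dx$. The two sides of this identity give the two terms in the minimum.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propenergy}]
The transport equation gives
\[
\frac d{dt}\|\varrho\|_\om^2=\int\varrho^2u\cdot\nabla\om\,dx\le\frac CL\|\varrho\|_\om\|u\|_\om .
\]
Hence~$\|\varrho(t)\|_\om\le\|\varrho_0\|_\om+CL^{-1}\int_0^t\|u\|_\om\,ds$. Applying this to all the weights~$\om_{y,L'}$ with~$L'\ge L$ proves~\eqref{Erho}.

Next we test the momentum equation with~$\om u$. By Lemma~\ref{lempressure},
\begin{align*}
\frac12\frac d{dt}\|\sqrt\rho\,u\|_\om^2+\|\nabla u\|_\om^2
&=\frac12\int\bigl(\rho|u|^2u-\nabla|u|^2\bigr)\cdot\nabla\om\,dx-\int\nabla\Pi\cdot u\,\om\,dx\\
&\le C\bigl(L^{-1}\|u\otimes u\|_\om+L^{-1}\|\nabla u\|_\om+\theta\|\dot u\|_\om\bigr)\|u\|_\om .
\end{align*}
Inequality~\eqref{product} with~$p=4$ gives
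\begin{equation}\label{quad}
\|u\otimes u\|_\om\le Ck\bigl(\ell^{-1}\|u\|_\om+\|\nabla u\|_\om\bigr).
\end{equation}
Then~\eqref{E0} follows from Young's inequality and~$\ell\le L$.

For~\eqref{E1}, we test with~$\om u_t$ and obtain
\[
\int\rho\dot u\cdot u_t\,\om\,dx+\frac12\frac d{dt}\|\nabla u\|_\om^2=-\int(\nabla\om\cdot\nabla u)\cdot u_t\,dx-\int\nabla\Pi\cdot u_t\,\om\,dx .
\]
Let~$N=\|u\cdot\nabla u\|_\om$. As~$u_t=\dot u-u\cdot\nabla u$ is divergence free, Lemma~\ref{lempressure} leads to
\[
\frac12\frac d{dt}\|\nabla u\|_\om^2+m\|\dot u\|_\om^2\le C\bigl(\theta\|\dot u\|_\om+N+L^{-1}\|\nabla u\|_\om\bigr)\bigl(\|\dot u\|_\om+N\bigr).
\]
If~$\theta\le\theta_0$ and~$\theta_0$ is small enough, this implies
\[
\frac d{dt}\|\nabla u\|_\om^2+\frac{3m}2\|\dot u\|_\om^2\le CN^2+CL^{-2}\|\nabla u\|_\om^2 .
\]
From~$\Delta u=\PP(\rho\dot u)$ and Lemma~\ref{lemweight} we get~$\|\nabla^2u\|_\om\le C\|\dot u\|_\om$. So~\eqref{product} and Young's inequality give
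\begin{align*}
CN^2&\le Ck^2\ell^{-2}\|\nabla u\|_\om^2+Ck^2\bigl(\ell^{-1}\|\nabla u\|_\om\bigr)^{\frac12}\|\dot u\|_\om^{\frac32}\\
&\le\frac m2\|\dot u\|_\om^2+C(1+k^8)\ell^{-2}\|\nabla u\|_\om^2 .
\end{align*}
This proves~\eqref{E1}. When~$\om\equiv1$, the pressure term and the term in~$\nabla\om$ vanish, and the same computation applies.
\end{proof}

\section{The control of the solution for large time}\label{secsmall}

\begin{proof}[Proof of Proposition~\ref{propsmall}]
By~\eqref{scaling} and a translation in time, we may assume that~$t_0=0$ and that~\eqref{small} holds at scale~$1$. Let
\[
\ell(t)\eqdefa\sqrt{1+t}\andf X(t)\eqdefa\cN_{\ell(t)}(u(t)).
\]
The function~$X$ is continuous by~\eqref{elem}. Let~$0<\alpha<\beta\le1$, and assume that~$X\le\beta$ on an interval~$[0,t_1]$. We fix~$\om=\om_{y,L}$ with~$L\ge\ell(t_1)$.

For~$t\le t_1$ we have~$\ell(t)\|u(t)\|_{4,\ell(t)}\le C$ by~\eqref{elem}. Moreover~\eqref{Erho} gives
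\[
L^{-1}\|\varrho(t)\|_{\cM_L}\le C\beta\Bigl(\frac1L+\frac t{L^2}\Bigr),\quad\hbox{so that}\quad
\theta(t)\eqdefa\theta_L(\rho(t))\le C\Bigl(\frac{\beta\,\ell(t)}L\Bigr)^{\frac23}.
\]
We fix~$\beta=\beta(m,M)$ so small that this implies~$\theta\le\theta_0$. For~$a>0$, set
\[
Y(t)\eqdefa\|\sqrt\rho\,u(t)\|_\om^2+a\,\ell(t)^2\|\nabla u(t)\|_\om^2 .
\]
We apply~\eqref{E0} and~\eqref{E1} at time~$t$ with~$\ell=\ell(t)$, and get
\[
Y'+(1-Ca)\|\nabla u\|_\om^2+am\ell^2\|\dot u\|_\om^2\le\frac C{L\ell}\|u\|_\om^2+C\theta\|\dot u\|_\om\|u\|_\om .
\]
We fix~$a=a(m,M)$ such that~$Ca\le1$. Young's inequality then gives
\[
Y'\le C\Bigl(\frac1{L\ell}+\frac{\theta^2}{\ell^2}\Bigr)Y\le C\bigl(L^{-1}(1+t)^{-\frac12}+L^{-\frac43}(1+t)^{-\frac13}\bigr)Y .
\]
Since~$1+t_1\le L^2$, the integral of the coefficient over~$[0,t_1]$ is at most~$C$. Thus~$Y(t_1)\le CY(0)\le C\alpha^2L$.

Taking the supremum over~$y$ and~$L\ge\ell(t_1)$, we find~$X(t_1)\le C_1\alpha$ with~$C_1=C_1(m,M)\ge1$. We choose~$\alpha=\beta/(2C_1)$. By continuity, $X\le\beta/2$ on the whole interval of existence. Then~$\|u(t)\|_{4,1}\le C\ell(t)^{1/2}$ by~\eqref{elem}, and the solution is global by~\eqref{H1bound}.
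\end{proof}

\section{Approximation by 2D flows}\label{secconv}

This section contains the proof of Proposition~\ref{propconv}. Throughout it, $\Lambda$ denotes constants which depend only on~$(m,M,A,T)$.

By~\eqref{2Da}, \eqref{planar} and~\eqref{elem}, there is~$K=K(m,M,A)$ such that
\begin{equation}\label{defK}
\|u^n_0\|_{4,1}\le K-1\andf\sup_{t\ge0}\|v(t)\|_{4,1}\le K-1
\end{equation}
for all~$n$ and all 2D flows with~$\|v(0)\|_{H^1(\R^2)}\le A$. Let~$T_n$ be the supremum of the times~$t\le T$ such that~$u^n$ is defined and satisfies~$\|u^n\|_{4,1}\le K$ on~$[0,t]$. By~\eqref{H1bound}, the solution extends beyond~$T_n$. Hence
\begin{equation}\label{exit}
T_n<T\quad\Longrightarrow\quad\|u^n(T_n)\|_{4,1}=K .
\end{equation}

\subsection{Uniform estimates at large scales}

\begin{lem}\label{lemunif}
There is~$L_0=L_0(m,M,A,T)\ge1$ such that, for~$\om=\om_{y,L}$ with~$L\ge L_0$ and for~$t\le T_n$,
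\begin{equation}\label{bounds}
\|u^n(t)\|_\om^2+\|\nabla u^n(t)\|_\om^2+\int_0^t\|\dot u^n\|_\om^2\,ds\le\Lambda L\andf\theta_L(\rho^n(t))\le\Lambda L^{-\frac23}.
\end{equation}
Moreover~\eqref{mono} holds for such~$\om$ and for~$0\le s\le t\le T_n$.
\end{lem}

\begin{proof}
Let~$L_0\ge1$, and suppose that~$\theta_{L_0}(\rho^n)\le\theta_0$ on some~$[0,t_1]\subset[0,T_n]$. The same is then true of~$\theta_L(\rho^n)$ for~$L\ge L_0$. We apply Gronwall's lemma first to~\eqref{E1} and then to~\eqref{E0}, with~$\ell=1$ and~$k\le K$. This gives the first bound of~\eqref{bounds} on~$[0,t_1]$, with~$\Lambda$ independent of~$L_0$. Then~\eqref{Erho} gives~$\|\varrho^n\|_{\cM_{L_0}}\le\Lambda$, hence the second bound.

Now we choose~$L_0$ such that~$(A/L_0)^{2/3}$ and~$\Lambda L_0^{-2/3}$ are less than~$\theta_0/2$. As~$\theta_{L_0}(\rho^n)$ is continuous in time, \eqref{bounds} holds up to~$T_n$. Finally, by~\eqref{bounds}, the integral over~$[0,T_n]$ of the right-hand side of~\eqref{E0} is at most~$\Lambda(L^{-1}+L^{-2/3})L$. This gives~\eqref{mono}.
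\end{proof}

\subsection{The stability estimate}

\begin{lem}\label{lemstab}
Consider any subsequence and any points~$y_n$. There are a further subsequence and a 2D flow~$(\sigma,v)$ with~$\|v(0)\|_{H^1(\R^2)}\le A$ such that~$g^n\eqdefa u^n(\cdot,\cdot+y_n)-v$ satisfies, for every ball~$B$,
\[
\lim_{n\to\infty}\Bigl(\sup_{t\le T_n}\|g^n(t)\|_{L^4(B)}+\int_0^{T_n}\|g^n\|_{H^1(B)}^2\,dt\Bigr)=0 .
\]
\end{lem}

In the proof, the difference of the densities is estimated by duality in a space of negative regularity. This device comes from the uniqueness proofs of~\cite{Hoff,DW,HSWZ}.

\begin{proof}
After translating each solution, we may assume that~$y_n=0$.

\smallskip\noindent$\bullet$ \underline{The limit flow.}
Let~$\nu_n$ be the direction given by~\eqref{H3} at the origin. By~\eqref{H1}, along a subsequence, $\nu_n\to\nu$, $\rho_0^n\rightharpoonup\sigma_0$ weakly-$*$ in~$L^\infty$, and~$u_0^n\to v_0$ weakly in~$H^1_{\rm loc}$ and strongly in~$L^2_{\rm loc}$. The limit satisfies~\eqref{H1}, and~\eqref{H3} gives~$\partial_\nu(\sigma_0,v_0)=0$. After a rotation, $\nu$ is vertical. By~\eqref{planar}, the norms~$\|\sigma_0-1\|_{L^2(\R^2)}$ and~$\|v_0\|_{H^1(\R^2)}$ are at most~$A$.

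Let~$(\sigma,v,\nabla q)$ be a 2D flow with these data, and let~$\dot v=v_t+v\cdot\nabla v$. We fix~$\om=\om_{0,L}$ with~$L\ge L_0$. Below, $\Lambda'$ denotes constants which may depend on~$(m,M,A,T)$ and on~$v$, \emph{but not on~$n$ or~$L$}. We drop the index~$n$ on the solutions. The field~$g=u-v$ is divergence free and solves
\[
\rho(g_t+u\cdot\nabla g)-\Delta g+\nabla(\Pi-q)=-\rho\,g\cdot\nabla v-(\rho-\sigma)\dot v .
\]
Let~$G^2\eqdefa\|g\|_\om^2+\|\nabla g\|_\om^2$. We test this equation with~$\om g$. By~\eqref{product} with~$p=4$ and~$\ell=1$, the terms containing~$\nabla\om$ are at most~$C(1+K)G\|g\|_\om$. Thus, on~$[0,T_n]$,
\begin{equation}\label{diff}
\begin{split}
\frac12\frac d{dt}\|\sqrt\rho\,g\|_\om^2+G^2\le{}&\Lambda'G\|g\|_\om+C\|\nabla v\|_{L^\infty}\|g\|_\om^2\\
&+\Bigl|\int\nabla(\Pi-q)\cdot g\,\om\,dx\Bigr|+\Bigl|\int(\rho-\sigma)\,\dot v\cdot g\,\om\,dx\Bigr|.
\end{split}
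\end{equation}

\smallskip\noindent$\bullet$ \underline{The pressure term.}
We apply Lemma~\ref{lempressure} to each of the two solutions separately. The pressure term is at most~$CF\|g\|_\om$, with
\[
F\eqdefa\theta_L(\rho)\|\dot u\|_\om+\theta_L(\sigma)\|\dot v\|_\om+L^{-1}\bigl(\|u\otimes u\|_\om+\|v\otimes v\|_\om\bigr).
\]
For~$(\rho,u)$ we use~\eqref{bounds} and~\eqref{quad}. For~$(\sigma,v)$, \eqref{planar} and~\eqref{equiv} give
\[
\theta_L(\sigma)\le\Lambda'L^{-\frac23},\qquad\|\dot v\|_\om^2\le10L\|\dot v\|^2_{L^2(\R^2)}\andf\|v\otimes v\|_\om^2\le10L\|v\|^4_{L^4(\R^2)}.
\]
Therefore
\begin{equation}\label{flux}
\int_0^{T_n}F^2\,dt\le\Lambda'\bigl(L^{-\frac43}+L^{-2}\bigr)L\le\Lambda'L^{-\frac13}.
\end{equation}

\smallskip\noindent$\bullet$ \underline{The density term.}
Since~$v$ belongs to~$L^1_T(W^{1,\infty}(\R^3))$, it has a volume preserving flow~$\Phi_t$. For~$0\le s,t\le T$, the maps~$\Phi_t\circ\Phi_s^{-1}$ are~$\Lambda'$-Lipschitz and move points by at most~$\Lambda'$. We have~$\sigma(t)=\sigma_0\circ\Phi_t^{-1}$, and we split
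\[
\rho-\sigma=r+(\rho_0^n-\sigma_0)\circ\Phi_t^{-1}\quad\hbox{with}\quad r\eqdefa\rho-\rho_0^n\circ\Phi_t^{-1}.
\]
Then~$r_t+\dive(rv)=-\dive(\rho g)$ and~$r|_{t=0}=0$. For~$j\in\Z^3$ and~$\psi$ in~$C_c^\infty(B(j,2))$, we test this equation with~$\psi_s=\psi\circ\Phi_t\circ\Phi_s^{-1}$, which is transported by~$v$. We obtain
\begin{equation}\label{dual}
\Bigl|\int r(t)\psi\,dx\Bigr|=\Bigl|\int_0^t\!\!\int\rho g\cdot\nabla\psi_s\,dx\,ds\Bigr|\le\Lambda'\|\nabla\psi\|_{L^{\frac43}}\int_0^t\|g(s)\|_{L^4(B_j)}\,ds,
\end{equation}
where~$B_j=B(j,R_0)$ for some~$R_0\ge2$ depending only on~$v$ and~$T$. By density, \eqref{dual} holds for~$\psi$ in~$W^{1,4/3}_0(B(j,2))$.

Let~$(\chi(\cdot-j))_{j\in\Z^3}$ be a partition of unity with~$\chi\in C_c^\infty(B(0,2))$. We take~$\psi=\chi(\cdot-j)\,\om\,\dot v(t)\cdot g(t)$. The weight~$\om$ is comparable to~$\om(j)$ on~$B_j$, uniformly in~$L\ge1$, and~$H^1(B_j)$ embeds in~$L^4(B_j)$. Hence
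\[
\|\nabla\psi\|_{L^{\frac43}}\le\Lambda'\om(j)\|\dot v(t)\|_{H^1(\R^2)}\|g(t)\|_{H^1(B_j)} .
\]
The balls~$B_j$ have bounded overlap. Summing~\eqref{dual} over~$j$ by the Cauchy-Schwarz inequality, we get
\begin{equation}\label{dens}
\Bigl|\int r\,\dot v\cdot g\,\om\,dx\Bigr|\le\Lambda'\|\dot v(t)\|_{H^1(\R^2)}\,G(t)\int_0^tG(s)\,ds .
\end{equation}

The other part of the density term is
\[
I_n(t)\eqdefa\int\bigl((\rho_0^n-\sigma_0)\circ\Phi_t^{-1}\bigr)\,\dot v\cdot g^n\,\om\,dx,
\]
which we extend by~$0$ for~$t>T_n$. We claim that, for fixed~$L$,
\begin{equation}\label{In}
\lim_{n\to\infty}\int_0^T|I_n(t)|\,dt=0 .
\end{equation}
Indeed~$G\le\Lambda'\sqrt L$ by~\eqref{bounds}, so~$|I_n|\le\Lambda'\sqrt L\,\|\dot v\|_\om$, which is integrable. It thus suffices to show that~$I_n(t)\to0$ for each~$t$ such that~$\dot v(t)\in L^2(\om)$. The contribution of~$|x|>R$ tends to~$0$ as~$R\to\infty$, uniformly in~$n$. On~$B(0,R)$, the fields~$g^n(t)$ with~$T_n\ge t$ are bounded in~$H^1$, hence relatively compact in~$L^2$. Their coefficient in~$I_n(t)$ tends weakly to~$0$ in~$L^2$, because~$\Phi_t$ preserves volume. This proves~\eqref{In}.

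\smallskip\noindent$\bullet$ \underline{The end of the estimate.}
Let~$Z(t)\eqdefa\|\sqrt\rho\,g(t)\|_\om^2+\int_0^tG^2ds$. We insert the above bounds in~\eqref{diff} and use~$(\int_0^tG\,ds)^2\le tZ(t)$. Young's inequality gives
\begin{equation}\label{gron}
Z'\le\Lambda'\bigl(1+\|\nabla v\|_{L^\infty}+t\|\dot v\|_{H^1(\R^2)}^2\bigr)Z+F^2+2|I_n| .
\end{equation}
The coefficient of~$Z$ is integrable on~$[0,T]$ by Definition~\ref{defsol}. For fixed~$L$, $Z(0)$ tends to~$0$, by the local convergence of the data and the tail bound in~\eqref{equiv}. So Gronwall's lemma, \eqref{flux} and~\eqref{In} give
\[
\limsup_{n\to\infty}\ \sup_{t\le T_n}Z(t)\le\Lambda'L^{-\frac13}.
\]
On a given ball~$B$ we have~$\om\ge1/2$ for all large~$L$. Letting~$L$ tend to infinity, we conclude that
\[
\sup_{t\le T_n}\|g^n(t)\|_{L^2(B)}^2+\int_0^{T_n}\|g^n\|_{H^1(B)}^2\,dt\longrightarrow0 .
\]
By~\eqref{bounds}, $g^n(t)$ is bounded in~$H^1(B)$, uniformly in~$n$ and~$t\le T_n$. The convergence in~$L^4(B)$ follows by interpolation.
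\end{proof}

\begin{rmk}\label{rmkuniq}
Let~$(\rho,u)$ and~$(\sigma,v)$ be two strong solutions of {\rm(INS3D)} with the same data. The above computation applies with~$\om\equiv1$ and~$\|\dot v\|_{H^1(\R^3)}$ in place of~$\|\dot v\|_{H^1(\R^2)}$. The pressure term and~$I_n$ vanish, so~\eqref{gron} gives~$u=v$, and then~\eqref{dual} gives~$\rho=\sigma$. A more general uniqueness theorem is proved in~\cite{HSWZ}.
\end{rmk}

\begin{proof}[Proof of Proposition~\ref{propconv}]
Suppose that~$T_n<T$ along a subsequence. By~\eqref{exit}, there are points~$y_n$ such that~$\|u^n(T_n)\|_{L^4(B(y_n,1))}\ge K-1/2$. This contradicts Lemma~\ref{lemstab} and~\eqref{defK}. Hence~$T_n=T$ for~$n$ large. Assertion~(i) now follows from Lemma~\ref{lemunif} and~\eqref{elem}, after increasing~$\Lambda$. Assertion~(ii) is Lemma~\ref{lemstab}.
\end{proof}

\section{Decay estimates of $u^n$}\label{secdecay}

We separate low and high frequencies at a threshold which depends on time, as in the method of Schonbek~\cite{Schonbek} and Wiegner~\cite{Wiegner}. As in~\cite{CZ}, the low frequencies are read from the equation on the momentum~$\rho u$. Since the Fourier transform is not suited to Morrey norms, the splitting is made with the heat flow.

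\begin{lem}\label{lemheat}
For~$\tau>0$, $j\in\{0,1\}$ and~$\om=\om_{y,L}$, we have
\begin{gather}
\|f-e^{\tau\Delta}f\|_\om\le C\sqrt\tau\,\|\nabla f\|_\om\qquad(f\in H^1(\R^3)),\label{high}\\
\|\nabla^je^{\tau\Delta}(fg)\|_\cM\le C\tau^{-\frac{1+j}2}\|f\|_{\cM_{\sqrt\tau}}\|g\|_\cM .\label{bilin}
\end{gather}
\end{lem}

\begin{proof}
The function~$f-e^{\tau\Delta}f=-\int_0^\tau\dive e^{s\Delta}\nabla f\,ds$ is bounded pointwise by~$C\sqrt\tau$ times the maximal function of~$\nabla f$. So~\eqref{high} follows from Lemma~\ref{lemweight}. Next, by the Cauchy-Schwarz inequality,
\[
|\nabla^je^{\tau\Delta}(fg)|^2\le C\tau^{-j}\bigl(e^{2\tau\Delta}|f|^2\bigr)\bigl(e^{2\tau\Delta}|g|^2\bigr).
\]
Summation over dyadic shells gives~$e^{2\tau\Delta}|f|^2\le C\tau^{-1}\|f\|^2_{\cM_{\sqrt\tau}}$. The integral of~$e^{2\tau\Delta}|g|^2$ over a ball of radius~$R\ge1$ is at most~$R\|g\|_\cM^2$. This proves~\eqref{bilin}.
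\end{proof}

\begin{proof}[Proof of Proposition~\ref{propdecay}]
Let~$c_0$ be in~$]0,1]$; it will be chosen at the end. We set
\[
\kappa\eqdefa\frac{c_0^2}{A^4},\qquad T_0\eqdefa\exp\Bigl(\frac{A^2}{\kappa c_0^2}\Bigr),\qquad\ell\eqdefa\frac{AT_0}{c_0}\andf T\eqdefa T_0+2\ell^2 .
\]
We apply Proposition~\ref{propconv} on~$[0,T]$, and we fix~$L_1\ge\Lambda$ such that~$\Lambda L_1^{-2/3}\le c_0^2$. For~$L\ge L_1$, the last term of~\eqref{mono} is then at most~$c_0^2L$. In what follows~$n$ is large, and the constants~$C$ depend neither on~$A$ nor on~$c_0$.

Let~$\mathcal V$ be the set of all limits given by Proposition~\ref{propconv}(ii). If~$p$ is a continuous seminorm on~$C([0,T];L^4(B))\cap L^2_T(H^1(B))$ for some ball~$B$, then
\begin{equation}\label{transfer}
\limsup_{n\to\infty}\ \sup_{y\in\R^3}p\bigl(u^n(\cdot,\cdot+y)\bigr)\le\sup_{v\in\mathcal V}p(v).
\end{equation}
To see this, apply~(ii) to points~$y_n$ at which the supremum is almost attained. From now on we drop the index~$n$.

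\smallskip\noindent$\bullet$ \underline{A bound independent of $T$.}
By~\eqref{mono} with~$s=0$ and~\eqref{H1},
\begin{equation}\label{step1a}
\sup_{t\le T}\|u(t)\|_\om^2+\int_0^T\|\nabla u\|_\om^2\,dt\le CA^2L\qquad(\om=\om_{y,L},\ L\ge L_1).
\end{equation}
For the radii between~$1$ and~$L_1$, we use~\eqref{transfer} with
\[
p(f)=\sup_{t\le T}\ \sup_{1\le R\le L_1}R^{-\frac12}\|f(t)\|_{L^2(B(0,R))}.
\]
By~\eqref{energy} and~\eqref{planar}, $p\le CA$ on~$\mathcal V$. Together with~\eqref{Erho}, this gives, for~$t\le T$ and~$R\ge1$,
\begin{equation}\label{step1b}
\|u(t)\|_\cM\le CA\andf\|\varrho(t)\|_{\cM_R}\le CA\Bigl(1+\frac tR\Bigr).
\end{equation}

\smallskip\noindent$\bullet$ \underline{Smallness at large scales.}
Fix~$\om=\om_{y,L}$ with~$L\ge L_1$. By~\eqref{step1a}, there is a time~$t_*$ in~$[1,T_0]$, depending on~$\om$ and~$n$, such that
\[
t_*\|\nabla u(t_*)\|_\om^2\le\frac{CA^2L}{\log T_0}=C\kappa c_0^2L .
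\]
Let~$\tau\eqdefa t_*/\kappa$ and~$S\eqdefa e^{\tau\Delta}$. Then~\eqref{high} gives
\begin{equation}\label{step2a}
\|u(t_*)-Su(t_*)\|_\om\le Cc_0\sqrt L .
\end{equation}
Integrating~$\partial_t\PP(\rho u)=\Delta u-\PP\dive(\rho u\otimes u)$, we get
\[
Su(t_*)=Su_0+\PP S\bigl(\varrho_0u_0-(\varrho u)(t_*)\bigr)+\int_0^{t_*}\bigl(S\Delta u-\PP S\dive(\rho u\otimes u)\bigr)\,dt .
\]
As~$\tau\ge1/\kappa\ge A$, Hypothesis~\eqref{H2} implies~$\|Su_0\|_\cM\le c_0$. For~$t\le t_*$, \eqref{bilin}, \eqref{elem} and~\eqref{step1b} give
\begin{gather*}
\|S(\varrho u)(t)\|_\cM\le CA^2\Bigl(\frac1{\sqrt\tau}+\frac{t_*}\tau\Bigr)\le CA^2\sqrt\kappa=Cc_0,\\
t_*\bigl(\|S\Delta u(t)\|_\cM+\|S\dive(\rho u\otimes u)(t)\|_\cM\bigr)\le CA^2\frac{t_*}\tau\le Cc_0 .
\end{gather*}
Since~$\PP$ is bounded on~$L^2(\om)$, it follows that~$\|Su(t_*)\|_\om\le Cc_0\sqrt L$. By~\eqref{step2a}, the same bound holds for~$u(t_*)$. Now we apply~\eqref{mono} with~$s=t_*$, and take the supremum over~$y$ and~$L\ge L_1$. We obtain
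\begin{equation}\label{step2b}
\sup_{T_0\le t\le T}\|u(t)\|_{\cM_{L_1}}+\|D\|_{\cM_{L_1}}\le Cc_0\quad\hbox{with}\quad D(x)\eqdefa\Bigl(\int_{T_0}^T|\nabla u(t,x)|^2dt\Bigr)^{\frac12}.
\end{equation}

\smallskip\noindent$\bullet$ \underline{Smallness at intermediate scales.}
Let~$v$ be in~$\mathcal V$. Passing to the limit in~\eqref{step2b} on each ball and using~\eqref{planar}, we find~$\|v(T_0)\|_{L^2(\R^2)}\le Cc_0$. So~\eqref{2Db} gives, for~$t\ge T_0$,
\[
\|v(t)\|_{L^2(\R^2)}^2+\int_{T_0}^t\|\nabla v\|^2_{L^2(\R^2)}\,ds+(t-T_0)\|\nabla v(t)\|_{L^2(\R^2)}^2\le Cc_0^2 .
\]
In particular, for~$t$ in the interval~$J\eqdefa[T_0+\ell^2,T]$,
\[
\ell\|v(t)\|_{4,\ell}\le C\ell^{\frac12}\|v(t)\|_{L^4(\R^2)}\le C\bigl(\ell\|v(t)\|_{L^2(\R^2)}\|\nabla v(t)\|_{L^2(\R^2)}\bigr)^{\frac12}\le Cc_0 .
\]
We transfer these bounds to~$u$ by~\eqref{transfer}, on the balls of radius between~$1$ and~$\max\{L_1,\ell\}$. Together with~\eqref{step2b}, this gives, for~$n$ large,
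\begin{equation}\label{step3}
\sup_{T_0\le t\le T}\|u(t)\|_\cM+\|D\|_\cM+\sup_{t\in J}\ell\|u(t)\|_{4,\ell}\le Cc_0 .
\end{equation}

\smallskip\noindent$\bullet$ \underline{The density and the gradient.}
By~\eqref{Erho}, \eqref{step1b} and~\eqref{step3}, we have for all~$t\le T$
\[
\ell^{-1}\|\varrho(t)\|_{\cM_\ell}\le C\Bigl(\frac A\ell+\frac{AT_0}{\ell^2}+c_0\frac{T-T_0}{\ell^2}\Bigr)\le Cc_0 .
\]
If~$c_0$ is small enough in terms of~$m$ and~$M$, then~$\theta_L(\rho)\le\theta_0$ on~$[0,T]$ for every~$L\ge\ell$. We can thus use~\eqref{E1} on~$J$, where~$k\le C$. Since~$J$ has length~$\ell^2$, we get~$\|\nabla u(T)\|_\om^2\le C\|\nabla u(s)\|_\om^2$ for all~$s$ in~$J$ and all~$\om=\om_{y,L}$ with~$L\ge\ell$. Integration in~$s$ gives
\[
\ell^2\|\nabla u(T)\|_\om^2\le C\|D\|_\om^2\le Cc_0^2L .
\]
Altogether~$\ell^{-1}\|\varrho(T)\|_{\cM_\ell}+\cN_\ell(u(T))\le Cc_0$. It remains to take~$c_0=c_0(m,M)$ so small that, in addition, $Cc_0\le\alpha$.
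\end{proof}

\section{Conclusion of the proofs of the main results}\label{secconcl}

\begin{proof}[Proof of Theorem~\ref{thmgen}]
Let~$c_0$, $T$ and~$\ell$ be given by Proposition~\ref{propdecay}, let~$\Lambda$ be given by Proposition~\ref{propconv}, and let~$K_1\eqdefa\Lambda\sqrt{1+T}$.

We first consider smooth data. We claim that there is~$\delta_1$ in~$]0,1]$ such that all smooth data satisfying~\eqref{H1}, \eqref{H2}, and~\eqref{H3} with~$\delta_1$, generate a global smooth solution which obeys~\eqref{unif}. Otherwise there would be an~$A$-admissible sequence of counterexamples satisfying~\eqref{H2}. For~$n$ large, these solutions are global by Propositions~\ref{propdecay} and~\ref{propsmall}. They satisfy~\eqref{unif} on~$[0,T]$ by Proposition~\ref{propconv}(i). They satisfy it for~$t\ge T$ by Proposition~\ref{propsmall}, because
\[
\ell^2+t-T\le1+t\le(1+T)(\ell^2+t-T).
\]
This contradiction proves the claim.

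Now let~$\delta\eqdefa\delta_1/2$, and let~$(\rho_0,u_0)$ be as in the theorem. If the data are smooth, the claim applies directly. In general, let~$\phi_h$ be a nonnegative mollifier supported in~$B(0,h)$, and let~$\chi\in C_c^\infty(\R^3;[0,1])$ be equal to~$1$ near the origin. The data
\[
\rho_0^h\eqdefa1+\chi(h\,\cdot)\,(\phi_h*\varrho_0)\andf u_0^h\eqdefa\phi_h*u_0
\]
are smooth, and~$m\le\rho_0^h\le M$. They satisfy~\eqref{H1} and~\eqref{H2} by~\eqref{elem}. Let~$\nu$ be the direction given by~\eqref{H3} at a point~$y$. For~$h\le1$, moving the cut-off and the mollifier onto the test function gives
\[
\|\partial_\nu(\rho_0^h,u_0^h)\|_{H^{-2}(B(y,1/\delta_1))}\le(1+Ch)\delta+ChA\delta^{-\frac12},
\]
where the last term comes from the derivative of the cut-off. For~$h$ small this is at most~$\delta_1$, uniformly in~$y$. So the corresponding smooth solutions are global and obey~\eqref{unif}. By~\eqref{elem} and~\eqref{H1bound}, their velocities are bounded in~$H^1$ on bounded time intervals, uniformly in~$h$. Proposition~\ref{classical}(ii) provides a strong solution with data~$(\rho_0,u_0)$, which inherits~\eqref{unif} by weak lower semicontinuity. It is unique by Remark~\ref{rmkuniq}.
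\end{proof}

To check~\eqref{H3} in the applications, we use the following observation.

\begin{lem}\label{lemH3}
Let~$f_\e=(\varrho_{0,\e},u_{0,\e})$ be bounded in~$\cM$. Assume that every weak limit in~$L^2_{\rm loc}$ of a sequence~$f_{\e_n}(\cdot+y_n)$, with~$\e_n\to0$, is invariant under the translations in some direction. Then, for each~$\delta>0$, \eqref{H3} holds for~$\e$ small enough.
\end{lem}

\begin{proof}
Suppose that~\eqref{H3} fails at points~$y_n$ for a sequence~$\e_n\to0$. We extract a weak limit~$f$ of~$f_{\e_n}(\cdot+y_n)$ and choose~$\nu$ such that~$\partial_\nu f=0$. On~$B(0,1/\delta)$ the convergence is strong in~$H^{-1}$. Hence~$\partial_\nu f_{\e_n}(\cdot+y_n)$ tends to~$0$ in~$H^{-2}(B(0,1/\delta))$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmslow}]
We choose~$m$ and~$M$ such that~$m\le1+\varsigma_0\le M$, and we assume that~$\e\le1$. For any profile~$f$,
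\begin{equation}\label{profile}
\|[f]_\e\|_\cM\le\sqrt2\,\|f\|_{L^\infty(\R_z;L^2(\R^2))}\andf\|\partial_3[f]_\e\|_{L^2}=\e^{\frac12}\|\partial_zf\|_{L^2}.
\end{equation}
If~$f$ is in~$H^1(\R^3)$, the map~$z\mapsto f(\cdot,z)$ is continuous into~$L^2(\R^2)$ and tends to~$0$ at infinity, so its range is relatively compact. By~\eqref{profile}, the left-hand side of~\eqref{H1} is therefore bounded uniformly in~$\e$. Moreover~$e^{\tau\partial_3^2}$ is an average of translations, so that
\[
\|e^{\tau\Delta}[f]_\e\|_\cM\le\sqrt2\,\sup_z\|e^{\tau\Delta_\h}f(\cdot,z)\|_{L^2(\R^2)} .
\]
By compactness of the range, the right-hand side tends to~$0$ as~$\tau\to\infty$. Thus~\eqref{H1} and~\eqref{H2} hold with some~$A$ independent of~$\e$.

Finally~$\partial_3u_{0,\e}$ tends to~$0$ in~$L^2$ by~\eqref{profile}, and for each real~$s$
\[
\|\rho_{0,\e}(\cdot+(0,0,s))-\rho_{0,\e}\|_\cM\le\sqrt2\,\sup_z\|\varsigma_0(\cdot,z+\e s)-\varsigma_0(\cdot,z)\|_{L^2(\R^2)}\longrightarrow0 .
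\]
So the weak limits of Lemma~\ref{lemH3} do not depend on~$x_3$, and~\eqref{H3} holds for~$\e$ small. Theorem~\ref{thmgen} applies.
\end{proof}

\begin{rmk}\label{rmknorms}
Assume in addition that~$\partial_z\varsigma_0\in L^2(\R^3)$ and that~$v_0^\h$ and~$w_0$ belong to~$L^\infty(\R_z;L^1(\R^2))$. Then~$\|e^{\tau\Delta}u_{0,\e}\|_\cM=O(\tau^{-1/2})$ and~$\|\partial_3(\rho_{0,\e},u_{0,\e})\|_{L^2}=O(\e^{1/2})$. Hence~$\e_0$ depends only on~$m$, $M$ and upper bounds for the norms of the profiles.
\end{rmk}

\begin{proof}[Proof of Corollary~\ref{coltube}]
As~$\gamma$ is an embedding, $|\gamma_\e(s)-\gamma_\e(s')|$ is comparable to the distance from~$s$ to~$s'$ in~$\R/(\lambda/\e)\Z$, uniformly in~$\e$. So the part of~$\Gamma_\e$ in a ball of radius~$R$ lies in an arc of length~$O(R)$. It follows that~$\varrho_{0,\e}$, $u_{0,\e}$ and~$\nabla u_{0,\e}$ are uniformly bounded. They are supported in a tube~$\mathcal T_\e$ of fixed radius around~$\Gamma_\e$, and~$\|{\bf 1}_{\mathcal T_\e}\|_\cM=O(1)$. Applying~\eqref{bilin} to~$u_{0,\e}={\bf 1}_{\mathcal T_\e}u_{0,\e}$ gives~$\|e^{\tau\Delta}u_{0,\e}\|_\cM=O(\tau^{-1/2})$ for~$\tau\ge1$. Thus~\eqref{H1} and~\eqref{H2} hold with some~$A$ independent of~$\e$.

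Consider now~$\e_n\to0$ and points~$y_n$. If~${\rm dist}(y_n,\Gamma_{\e_n})\to\infty$, the translates of~$(\varrho_{0,\e_n},u_{0,\e_n})$ tend to~$0$. Otherwise, along a subsequence, there are~$s_n$ such that~$\gamma_{\e_n}(s_n)-y_n\to a$ and~$\e_ns_n\to s_*$. Then~$\gamma_{\e_n}(s_n+s)-y_n$ tends to~$a+s\nu$ with~$\nu=\gamma'(s_*)$, locally uniformly in~$s$. Only bounded values of~$s$ contribute on a bounded set. So the translated data converge almost everywhere to
\[
1+(\rho_\star-1){\bf 1}_{\{{\rm dist}(x,a+\R\nu)<1\}}\andf\int_\R U(x-a-s\nu,s_*)\,ds,
\]
which are invariant in the direction~$\nu$. Lemma~\ref{lemH3} and Theorem~\ref{thmgen} complete the proof.
\end{proof}

\appendix
\section{The proof of Proposition~\ref{classical}}

We use the following known fact~\cite{D1,D2}: in~$\R^2$ and~$\R^3$, data with~$(\varrho_0,u_0)\in H^\infty$, $\dive u_0=0$ and~$\inf\rho_0>0$ generate a unique local smooth solution. In dimension two, the third component is then obtained from the linear parabolic equation~$\rho(\partial_t+u^\h\cdot\nabla_\h)u^3=\Delta_\h u^3$. The estimates below are of the same type as those of~\cite{PZZ} and~\cite[Section~3]{CZ}. We give them because we need three components in~$\R^2$ and large data in~$\R^3$.

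\smallskip\noindent$\bullet$ \underline{Time weighted estimates.}
Consider a smooth solution on a bounded interval~$[0,T[$, on which~$\|u\|_{H^1}\le N$. Here~$\lesssim$ allows constants depending on~$(m,M,N,T)$. Let~$H\eqdefa1+\|u_t\|_{L^2}$. In both dimensions, $H^1$ embeds in~$L^6$ and
\[
\|u\|_{L^\infty}^2+\|\nabla u\|_{L^3}^2\le C\|u\|_{H^1}\|u\|_{H^2}.
\]
So~$\Delta u=\PP(\rho\dot u)$ gives~$\|u\|_{H^2}\lesssim H$ and~$\|u\cdot\nabla u\|^2_{L^2}\lesssim H$. Testing the momentum equation with~$u_t$ then gives~$\int_0^TH^2dt\lesssim1$.

Next we differentiate the momentum equation in time, test with~$u_t$, and use~$\rho_t=-\dive(\rho u)$. This gives
\[
\frac12\frac d{dt}\|\sqrt\rho\,u_t\|_{L^2}^2+\|\nabla u_t\|_{L^2}^2=-\int\rho u\cdot\nabla(\dot u\cdot u_t)\,dx-\int\rho(u_t\cdot\nabla u)\cdot u_t\,dx .
\]
The right-hand side is at most~$C\|u_t\|_{H^1}$ times
\[
\bigl(\|u\|_{L^\infty}+\|\nabla u\|_{L^3}\bigr)\|u_t\|_{L^2}+\|u\|_{L^6}\|\nabla u\|_{L^2}\|\nabla u\|_{L^6}+\|u\|_{L^6}^2\|u\|_{H^2}\lesssim H^{\frac32}.
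\]
Hence
\begin{equation}\label{ut}
\frac d{dt}\|\sqrt\rho\,u_t\|_{L^2}^2+\|\nabla u_t\|_{L^2}^2\lesssim H\bigl(1+\|\sqrt\rho\,u_t\|_{L^2}^2\bigr).
\end{equation}
We multiply by~$t$ and apply Gronwall's lemma, which gives~$\sup tH^2+\int_0^Tt\|\nabla u_t\|_{L^2}^2dt\lesssim1$. As~$\|\nabla(u\cdot\nabla u)\|_{L^2}\lesssim H^{3/2}$, we also get~$\int_0^Tt\|\dot u\|_{H^1}^2dt\lesssim1$. Finally, the Stokes estimate in~$L^4$ gives
\[
\|\nabla u\|_{L^\infty}\lesssim H+\|\dot u\|_{L^4}\lesssim H+t^{-\frac38}\|\dot u\|_{L^2}^{\frac14}\bigl(\sqrt t\,\|\dot u\|_{H^1}\bigr)^{\frac34},
\]
so~$t^{3/8}\nabla u$ is bounded in~$L^2_T(L^\infty)$, and~$\nabla u$ is bounded in~$L^1_T(L^\infty)$. Thus all the norms of Definition~\ref{defsol} are bounded in terms of~$(m,M,N,T)$.

\smallskip\noindent$\bullet$ \underline{Proof of (i).}
Assume that~$T=T^\star$ is finite and that~$u$ is bounded in~$H^1$. Using~\eqref{ut} without time weight, we get~$u\in L^\infty_T(H^2)$ and~$u_t,\dot u\in L^2_T(H^1)$. As~$\nabla u\in L^1_T(L^\infty)$, the gradient of~$\rho$ is bounded, so the Stokes estimate gives~$u\in L^2_T(H^3)$. This is the case~$j=2$ of the property
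\[
u\in L^\infty_T(H^j)\cap L^2_T(H^{j+1})\andf u_t\in L^2_T(H^{j-1}).
\]
Suppose that it holds for some~$j\ge2$. The transport equation gives~$\varrho\in L^\infty_T(H^{j+1})$. For~$|\beta|=j$, we apply~$\partial^\beta$ to the momentum equation and test with~$\partial^\beta u_t$. The source terms satisfy
\[
\|[\partial^\beta,\rho]u_t\|_{L^2}+\|\rho u\cdot\nabla u\|_{H^j}\le C_j\bigl(1+\|\varrho\|_{H^{j+1}}\bigr)\bigl(\|u_t\|_{H^{j-1}}+\|u\|_{H^j}\|u\|_{H^{j+1}}\bigr),
\]
which is square integrable in time. So the property holds for~$j+1$. Therefore~$(\varrho,u)$ has a limit in~$H^\infty$ at time~$T^\star$, and the solution can be continued, a contradiction.

\smallskip\noindent$\bullet$ \underline{Proof of (ii).}
By the time weighted estimates and the Aubin-Lions lemma, a subsequence of~$(u^j)$ converges in~$C([0,T];L^2_{\rm loc})\cap L^2_T(H^1_{\rm loc})$ for all~$T$, while~$(\rho^j)$ converges weakly-$*$ in~$L^\infty$. This allows us to pass to the limit in the conservative form of the system, and the bounds are preserved. Since~$u_t$ and~$\nabla u$ are square integrable, the transport equation can be tested with~$u\cdot\varphi$ for any test field~$\varphi$. This gives back the momentum equation of (INSdD).

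\smallskip\noindent$\bullet$ \underline{Proof of (iii).}
A smooth or strong solution~$(\sigma,v)$ in~$\R^2$ satisfies~\eqref{energy}. We test the momentum equation with~$v_t$, and we use the Stokes estimate together with
\[
\|v\cdot\nabla v\|_{L^2}^2\le C\|v\|_{L^2}\|\nabla v\|_{L^2}^2\|\nabla^2v\|_{L^2}.
\]
This gives~$\frac d{dt}\|\nabla v\|_{L^2}^2\le C\|v\|_{L^2}^2\|\nabla v\|_{L^2}^4$. By Gronwall's lemma and~\eqref{energy},
\[
\|\nabla v(t)\|_{L^2}^2\le\|\nabla v(s')\|_{L^2}^2\exp\bigl(C\|v(s)\|_{L^2}^4\bigr)\qquad(s\le s'\le t).
\]
The choice~$s=s'=0$ gives~\eqref{2Da}, and integration in~$s'$ gives~\eqref{2Db}. By~(i), smooth solutions are thus global. Mollifying the data and applying~(ii) gives a strong solution. Its density is transported by the volume preserving flow of~$v$, so~$\|\sigma(t)-1\|_{L^2}$ is constant.\qed

\end{document}
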